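\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Corep}{\mathrm{Corep}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lst}{\mathrm{list}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[Compact quantum groups and Banica's finiteness conjecture]{Outer automorphisms of compact quantum groups and Banica's finiteness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a circle of finitely presented compact quantum groups with the same fusion rules and the same modular spectra, whose representation categories fall into continuum many monoidal equivalence classes. Hence Banica's finiteness conjecture is false even if quantum groups related by twisting are identified. The members of the family are crossed products of a single quantum group, which is defined by three weighted graphs on three vertices. This quantum group has a circle of automorphisms which fix every irreducible representation up to equivalence and, apart from the identity, are not inner. In particular, Iwasawa's theorem on automorphisms of compact groups does not extend to all compact quantum groups. We also give a second counterexample, which is finitely generated and of Kac type.
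\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

T. Banica \cite{Ba} proposed to classify compact quantum groups by the pair
\begin{align*}
(R^+,\lst),
\end{align*}
where $R^+$ is the fusion semiring and $\lst$ records the eigenvalues of the modular matrix of each irreducible representation. He conjectured that only finitely many compact quantum groups share a given pair \cite[Conjecture 6.1]{Ba}. For finite quantum groups this follows from a theorem of D. \c{S}tefan \cite{St}.

Read literally, the conjecture is already contradicted by twisting. A $2$-cocycle on the dual of a torus deforms a quantum group continuously, as in the work of M.A. Rieffel \cite{R}, and the classification of S. Neshveyev and M. Yamashita \cite{NY} contains infinitely many non-isomorphic twists of $SU_q(n)$ for $n\geq 3$. Twisting does not change the representation category. The question which remains is therefore whether $(R^+,\lst)$ determines a compact quantum group up to finitely many \textit{monoidal equivalence classes}. In this paper we answer it in the negative, and we do so with finitely presented quantum groups (Theorem \ref{mt}).

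The question is the analogue of Ocneanu rigidity \cite{ENO} for compact quantum groups. It has a positive answer for duals of discrete groups \cite[Proposition 2.1]{Ba}, and for the fusion rules of $SU(n)$ by the theorem of D. Kazhdan and H. Wenzl \cite{KW}. Continuous families of tensor categories with fixed fusion rules are easy to write down, for example $\Z^3$-graded vector spaces with a varying $3$-cocycle, but there the fiber functor is lost as soon as the cohomology class is non-trivial. P. Etingof and S. Gelaki \cite{EG} found families of finite dimensional Hopf algebras which are not twists of each other, but these are not cosemisimple.

Our family has the form $A\rtimes_{\alpha_z}\Z$, where $A$ is the Hopf algebra of a fixed compact quantum group and $\alpha_z$, $|z|=1$, are automorphisms which act trivially on its fusion semiring. The fusion rules and the modular matrices of the crossed product do not see $z$. For finite groups it is known that class-preserving outer automorphisms act non-trivially on the representation category \cite{GK}. The point here is to obtain a continuous family of such automorphisms.

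To define $A$ we use the three ways of arranging three points in a path. The edges carry weights of the kind used by V.F.R. Jones \cite{J}, by P. Etingof and V. Ostrik \cite{EO}, and by K. De Commer and M. Yamashita \cite{DY} to represent Temperley--Lieb diagrams on graphs. With these weights a closed loop has the same value at every vertex, although the vertices have different valencies. This lets the quantum group mix the three points, which no symmetry of the graphs can do.

The proof has two parts. We attach to a tensor category a countable set of numbers, obtained by moving an invertible object past four intertwiners, and we show that this set contains $z^2$. For this we need the generating representations to be irreducible, which is proved by a calculation with paths.

K. Iwasawa \cite{I} showed that the identity component of the automorphism group of a compact group consists of inner automorphisms. A. Chirvasitu and I. Patri \cite{CP} state the analogous result for compact quantum groups. Our automorphisms $\alpha_z$ show that such a statement cannot hold without a further hypothesis (Proposition \ref{outer}). To locate the difficulty, we include a proof that one-parameter groups are inner in the Kac case. Our arguments do not use \cite{CP}.

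Section \ref{sec:cqg} recalls compact quantum groups and their crossed products. The Hopf algebra $A$ and its automorphisms are introduced in Section \ref{sec:A}, and the invariant of tensor categories in Section \ref{sec:inv}. Section \ref{sec:mt} contains the main theorem and its proof, apart from the irreducibility statement, which is established in Section \ref{sec:path}. In Section \ref{sec:prop} we study inner automorphisms and construct the family of Kac type.

\section{Compact quantum group and crossed product}\label{sec:cqg}

We fix our conventions and collect the standard facts which will be needed. We write $\T$ for the unit circle.

\subsection{Compact quantum group}

Let $B$ be a unital algebra over $\C$, and let $H,K$ be finite dimensional Hilbert spaces. For $v\in\End(H)\otimes B$ and $w\in\End(K)\otimes B$, put
\begin{align*}
v\otimes w=v_{13}w_{23},\qquad \Hom(v,w)=\{T\colon H\to K\mid (T\otimes 1)v=w(T\otimes 1)\}.
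\end{align*}
We abbreviate $T\otimes1$ to $T$. For a linear map $\varphi$ defined on $B$, we write $\varphi(v)$ for $(\id\otimes\varphi)(v)$.

A \textit{corepresentation} of a Hopf algebra $B$ is an invertible element $v\in\End(H)\otimes B$ with $(\id\otimes\Delta)(v)=v_{12}v_{13}$. A \textit{CQG algebra} is a Hopf $*$-algebra spanned by the coefficients of its unitary corepresentations. These are exactly the dense Hopf $*$-algebras of compact quantum groups \cite{Wo1,DK}. Let $\Corep(B)$ be the semisimple monoidal category of corepresentations, $\Irr(B)$ a set of unitary representatives of its simple objects, and $R^+(B)$ its fusion semiring. The coefficients of the members of $\Irr(B)$ form a basis of $B$. In particular, $\Irr(B)$ is countable if $B$ is finitely generated.

For $v\in\Irr(B)$ there is a unique positive invertible matrix $Q_v$ with
\begin{align*}
S^2(v)=Q_v\,v\,Q_v^{-1},\qquad \Tr(Q_v)=\Tr(Q_v^{-1}),
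\end{align*}
where $S$ is the antipode. Let $\lst(v)$ be the multiset of its eigenvalues. Replacing $Q_v$ by a fixed non-zero power, as some authors do, gives the same information. Two CQG algebras \textit{have the same $(R^+,\lst)$} if there is an isomorphism of their fusion semirings which preserves the lists. Such an isomorphism preserves dimensions and quantum dimensions. We say that $B$ is of \textit{Kac type} if $S^2=\id$.

Two CQG algebras are \textit{monoidally equivalent} if their categories of corepresentations are equivalent as $\C$-linear monoidal categories. We do not ask the equivalence to be unitary or to preserve dimensions. Thus this relation includes the one of \cite{BDV}, as well as twisting by arbitrary $2$-cocycles.

Let $H_1,\dots,H_n$ be finite dimensional Hilbert spaces, and let $\mathcal T$ be a set of linear maps between tensor products of them. The source and target of each map are specified as words in $1,\dots,n$, and the empty word stands for $\C$. Let $\langle\mathcal T\rangle$ be the smallest collection of such maps which contains $\mathcal T$ and the identities and is closed under linear combinations, compositions, tensor products and adjoints. We say that $\mathcal T$ \textit{has conjugates} if for every $i$ there are $j$ and maps $R\colon\C\to H_j\otimes H_i$, $\overline R\colon\C\to H_i\otimes H_j$ in $\mathcal T$ with
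\begin{align}\label{eq:conj}
(\overline R^*\otimes \id)(\id\otimes R)=\id_{H_i},\qquad (R^*\otimes \id)(\id\otimes \overline R)=\id_{H_j}.
\end{align}
We use Tannaka--Krein duality in the following form; see also \cite[Theorem 3.1]{Ba}.

\begin{thm}[{\cite[Theorem 1.3]{Wo2}}]\label{TK}
Assume that $\mathcal T$ has conjugates. Let $B$ be the universal unital $*$-algebra generated by the coefficients of unitaries $u_i\in\End(H_i)\otimes B$, subject to the relations that every map in $\mathcal T$ intertwines the corresponding tensor products of the $u_i$. Then $B$ is a CQG algebra for which the $u_i$ are corepresentations, and the intertwiners between tensor products of the $u_i$ are exactly the maps in $\langle\mathcal T\rangle$.
\end{thm}

We call $B$ \textit{finitely presented} if it arises in this way from a finite set $\mathcal T$. Passing to the direct sum of the $u_i$, and adding the projections onto the summands to $\mathcal T$, one sees that $B$ is then finitely presented in the sense of \cite[Definition 3.1]{Ba}.

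\subsection{Crossed product}

Let a discrete group $\Gamma$ act on a CQG algebra $B$ by Hopf $*$-automorphisms $\beta_\gamma$. The crossed product
\begin{align*}
B\rtimes\Gamma=\bigoplus_{\gamma\in\Gamma}B\gamma,\qquad \gamma b\gamma^{-1}=\beta_\gamma(b),
\end{align*}
is a Hopf $*$-algebra in which $B$ is a Hopf $*$-subalgebra and the elements of $\Gamma$ are group-like unitaries. The following is due to S. Wang \cite{Wa}.

\begin{prop}\label{crossed}
The crossed product $B\rtimes\Gamma$ is a CQG algebra. For fixed $B$ and $\Gamma$, its $(R^+,\lst)$ depends only on the action of $\Gamma$ on the equivalence classes of irreducible corepresentations of $B$.
\end{prop}

\begin{proof}
For $v\in\Irr(B)$ and $\gamma\in\Gamma$, the matrix $v\gamma=(v_{ij}\gamma)$ is a unitary corepresentation. The coefficients of these matrices form a basis of $B\rtimes\Gamma$. Hence $B\rtimes\Gamma$ is a CQG algebra, and the $v\gamma$ are irreducible, pairwise inequivalent, and exhaust the irreducible corepresentations. The fusion rules are given by
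\begin{align*}
(v\gamma)\otimes(w\gamma')=\bigl(v\otimes\beta_\gamma(w)\bigr)\gamma\gamma'.
\end{align*}
Finally, $S^2$ is multiplicative and fixes $\gamma$, so that $Q_{v\gamma}=Q_v$.
\end{proof}

\section{Weighted graphs and the Hopf algebra $A$}\label{sec:A}

Let $I=\{1,2,3\}$. For $k\in I$, let
\begin{align*}
E_k=\{(i,j)\in I\times I\mid \text{exactly one of $i,j$ is equal to $k$}\}
\end{align*}
be the set of the four oriented edges of the path on $I$ with middle vertex $k$. We give these edges the weights
\begin{align*}
w_k(k,j)=\frac1{\sqrt2},\qquad w_k(j,k)=\sqrt2\qquad (j\neq k).
\end{align*}
They satisfy
\begin{align}\label{eq:weights}
w_k(i,j)\,w_k(j,i)=1,\qquad \sum_{j\,:\,(i,j)\in E_k}w_k(i,j)=\sqrt2\quad\text{for every } i\in I.
\end{align}
Let $e_i$, $i\in I$, and $f_{ij}$, $(i,j)\in E_k$, be the standard orthonormal bases of $\C^I$ and $\C^{E_k}$. A vector is identified with a linear map defined on $\C$.

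\begin{defi}\label{def:A}
Let $A$ be the universal unital $*$-algebra generated by the coefficients of unitaries
\begin{align*}
x_k,\ y_k\in\End(\C^I)\otimes A,\qquad v_k\in\End(\C^{E_k})\otimes A\qquad(k\in I),
\end{align*}
subject to the following relations.
\begin{description}
\item[R1] $c=\sum_{i}e_i\otimes e_i$ lies in $\Hom(1,x_k\otimes y_k)$ and in $\Hom(1,y_k\otimes x_k)$.
\item[R2] $d_k=\sum_{(i,j)\in E_k}\sqrt{w_k(i,j)}\,f_{ij}\otimes f_{ji}$ lies in $\Hom(1,v_k\otimes v_k)$.
\item[R3] $m=\sum_i e_i\otimes e_i\otimes e_i$ lies in $\Hom(1,x_1\otimes x_2\otimes x_3)$.
\item[R4] $r_k\colon f_{ij}\mapsto e_i\otimes f_{ij}\otimes e_j$ lies in $\Hom(v_k,x_k\otimes v_k\otimes x_k)$.
\end{description}
\end{defi}

The equations \eqref{eq:conj} hold for $R=\overline R=c$. By the first identity in \eqref{eq:weights}, they also hold for $R=\overline R=d_k$. Hence $A$ is a finitely presented CQG algebra by Theorem \ref{TK}.

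Put $\varepsilon_k(i)=1$ if $i=k$, and $\varepsilon_k(i)=-1$ otherwise. Then
\begin{align}\label{eq:signs}
\varepsilon_k(i)+\varepsilon_k(j)=0\quad\text{for }(i,j)\in E_k,\qquad
\varepsilon_1(i)+\varepsilon_2(i)+\varepsilon_3(i)=-1\quad\text{for } i\in I.
\end{align}
For $z\in\T$, define a unitary $D_k=D_k(z)$ on $\C^I$ by $D_ke_i=z^{\varepsilon_k(i)}e_i$. From \eqref{eq:signs} we get
\begin{align}\label{eq:phases}
(D_k\otimes \id\otimes D_k)\,r_k=r_k,\qquad (D_1\otimes D_2\otimes D_3)\,m=z^{-1}m.
\end{align}

\begin{prop}\label{alpha}
There is an action $z\mapsto\alpha_z$ of $\T$ on $A$ by Hopf $*$-automorphisms such that
\begin{align*}
\alpha_z(x_k)=D_kx_kD_k^{-1},\qquad \alpha_z(y_k)=D_k^{-1}y_kD_k,\qquad \alpha_z(v_k)=v_k.
\end{align*}
For every $z$ and every $u\in\Irr(A)$, the corepresentation $\alpha_z(u)$ is equivalent to $u$.
\end{prop}

\begin{proof}
The matrices on the right hand sides are unitary. If $T\in\Hom(u,u')$ and $D,D'$ are invertible, then $D'TD^{-1}\in\Hom(DuD^{-1},D'u'D'^{-1})$. We apply this to the maps in \textbf{R1}--\textbf{R4}. The vector $c$ is fixed by $D_k\otimes D_k^{-1}$ and by $D_k^{-1}\otimes D_k$, and $d_k$ is not affected. By \eqref{eq:phases}, $r_k$ is fixed and $m$ is multiplied by a non-zero scalar. So the new matrices satisfy \textbf{R1}--\textbf{R4}, and $\alpha_z$ exists as a $*$-homomorphism. It commutes with $\Delta$ because the new matrices are corepresentations. The identities $\alpha_z\alpha_{z'}=\alpha_{zz'}$ and $\alpha_1=\id$ hold on the generators.

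Every monomial in the generators and their adjoints is multiplied by a power of $z$ under $\alpha_z$. Hence, for each $a\in A$, the map $z\mapsto\alpha_z(a)$ is continuous with values in a finite dimensional subspace. Take for $a$ the character $(\Tr\otimes\id)(u)$. Then $\alpha_z(a)$ is the character of the irreducible corepresentation $\alpha_z(u)$. Characters of inequivalent irreducible corepresentations are linearly independent, so $\alpha_z(a)$ takes only finitely many values. Since $\T$ is connected, it is constant, and $\alpha_z(u)$ is equivalent to $u$.
\end{proof}

\begin{defi}
For $z\in\T$, let $A_z=A\rtimes\Z$, where the generator $t$ of $\Z$ acts by $\alpha_z$.
\end{defi}

\section{Invariant}\label{sec:inv}

Let $B$ be a CQG algebra. In this section we define a set $\Sigma(B)\subset\C^\times$ in terms of the monoidal category $\Corep(B)$.

Let $g$ be an invertible object. A \textit{crossing} for an object $W$ is an isomorphism $\sigma_W\colon g\otimes W\to W\otimes g$. The unit object has the identity crossing, and crossings for $W$ and $W'$ give the crossing
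\begin{align}\label{eq:crossing}
\sigma_{W\otimes W'}=(\id_W\otimes\sigma_{W'})(\sigma_W\otimes\id_{W'}).
\end{align}
Tensoring with $g$ on either side is bijective on morphisms. Therefore crossings for $W$ and $W'$ determine a linear automorphism $\Phi$ of $\Hom(W,W')$ by
\begin{align}\label{eq:Phi}
\Phi(T)\otimes\id_g=\sigma_{W'}\,(\id_g\otimes T)\,\sigma_W^{-1}.
\end{align}

A \textit{test datum} consists of an invertible object $g$ and simple objects $X_k$, $V_k$ ($k\in I$), each of which admits a crossing with $g$. Choose these six crossings, and extend them to tensor products by \eqref{eq:crossing}. Let $\mu_0$ be an eigenvalue of $\Phi$ on
\begin{align*}
\Hom(1,X_1\otimes X_2\otimes X_3),
\end{align*}
and for $k\in I$ let $\mu_k$ be an eigenvalue of $\Phi$ on
\begin{align*}
\Hom(V_k,X_k\otimes V_k\otimes X_k).
\end{align*}
We call $\mu_0^2/(\mu_1\mu_2\mu_3)$ a \textit{value} of the test datum. If one of the four spaces is zero, there are no values.

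\begin{defi}
$\Sigma(B)$ is the set of all values of all test data in $\Corep(B)$.
\end{defi}

\begin{prop}\label{inv}
The values of a test datum do not depend on the crossings. The set $\Sigma(B)$ is invariant under monoidal equivalence, and it is countable if $B$ is finitely generated.
\end{prop}

\begin{proof}
If $W$ is simple, then so are $g\otimes W$ and $W\otimes g$, and a crossing for $W$ is unique up to a scalar. Rescaling $\sigma_{V_k}$ does not change the operators $\Phi$, since $V_k$ occurs once in the source and once in the target. Rescaling $\sigma_{X_k}$ by $\lambda_k$ replaces $\mu_0$ by $\lambda_1\lambda_2\lambda_3\mu_0$ and $\mu_k$ by $\lambda_k^2\mu_k$. This leaves $\mu_0^2/(\mu_1\mu_2\mu_3)$ unchanged.

If the seven objects are replaced by isomorphic ones, we can transport the crossings, and the operators $\Phi$ are replaced by conjugate operators. So a test datum has a finite set of values, which depends only on the isomorphism classes of its objects. If $B$ is finitely generated, there are countably many choices of these classes.

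A linear monoidal equivalence carries test data to test data and crossings to crossings, and it respects \eqref{eq:crossing} and \eqref{eq:Phi}. It thus preserves the values. The same applies to its inverse.
\end{proof}

\begin{ex}
Let $B$ be the algebra of representative functions on a compact group. The symmetry of $\Corep(B)$ gives crossings which are natural in $W$ and satisfy \eqref{eq:crossing}. Hence $\Phi=\id$ and $\Sigma(B)=\{1\}$.
\end{ex}

\section{Main theorem}\label{sec:mt}

\begin{thm}\label{mt}
The CQG algebras $A_z$, $z\in\T$, are finitely presented and all have the same $(R^+,\lst)$. For each $z$ there are only countably many $z'$ such that $A_{z'}$ is monoidally equivalent to $A_z$. In particular, continuum many of the $A_z$ are pairwise not monoidally equivalent.
\end{thm}

The proof uses the fact that $x_k$ and $v_k$ are irreducible corepresentations of $A$. This is Proposition \ref{irred} in the next section, which depends only on Theorem \ref{TK} and Definition \ref{def:A}.

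\begin{proof}[Proof of Theorem \ref{mt}]
\mbox{}

\medskip\noindent
\textbf{Finite presentation.}
Add two unitary $1\times1$ matrices $t,t'$ to the generators of $A$. Add the relations that $\id_\C$ lies in $\Hom(1,t\otimes t')$ and $\Hom(1,t'\otimes t)$, and that
\begin{align}\label{eq:t}
\begin{gathered}
D_k^{-1}\in\Hom(t\otimes x_k,x_k\otimes t),\qquad D_k\in\Hom(t\otimes y_k,y_k\otimes t),\\
\id\in\Hom(t\otimes v_k,v_k\otimes t).
\end{gathered}
\end{align}
These relations say that $t'=t^{-1}$ and that $tat^{-1}=\alpha_z(a)$ for every generator $a$ of $A$. They therefore present $A_z$.

\medskip\noindent
\textbf{Fusion rules and lists.}
By Proposition \ref{alpha}, the group $\Z$ acts trivially on the classes of irreducible corepresentations of $A$, whatever $z$ is. By Proposition \ref{crossed}, all the $A_z$ have the same $(R^+,\lst)$.

\medskip\noindent
\textbf{Computation of a value.}
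By Proposition \ref{irred}, $x_k$ and $v_k$ are irreducible over $A$. They remain so over $A_z$, which contains $A$. Consider the test datum $g=t$, $X_k=x_k$, $V_k=v_k$. By \eqref{eq:t} we can take
\begin{align*}
\sigma_{x_k}=D_k^{-1},\qquad \sigma_{v_k}=\id.
\end{align*}
Then \eqref{eq:Phi} and \eqref{eq:phases} give
\begin{align*}
\Phi(m)&=(D_1^{-1}\otimes D_2^{-1}\otimes D_3^{-1})\,m=z\,m,\\
\Phi(r_k)&=(D_k^{-1}\otimes\id\otimes D_k^{-1})\,r_k=r_k.
\end{align*}
Since $m$ and $r_k$ are non-zero, we may choose $\mu_0=z$ and $\mu_1=\mu_2=\mu_3=1$. Hence
\begin{align*}
z^2\in\Sigma(A_z).
\end{align*}

\medskip\noindent
\textbf{Monoidal equivalence classes.}
If $A_{z'}$ is monoidally equivalent to $A_z$, then $z'^2\in\Sigma(A_{z'})=\Sigma(A_z)$. The last set is countable by Proposition \ref{inv}. So monoidal equivalence divides $\T$ into countable classes, and there are continuum many of them.
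\end{proof}

\begin{rem}
The second identity in \eqref{eq:weights} has not been used so far. It enters only in the proof of irreducibility. If all weights were equal to $1$, the valency function of the graph $E_k$ would give a non-scalar endomorphism of $x_k$, and the test datum above would not be available.
\end{rem}

\section{Path space approach}\label{sec:path}

We now bound the spaces of intertwiners of $A$ from above, by writing the maps in Definition \ref{def:A} as products of elementary operators on paths. These operators are the usual cups and caps of a weighted graph \cite{J,EO,DY}.

\subsection{Path space}

We add a fourth vertex $0$ and a fourth weighted graph,
\begin{align*}
E_0=\{(0,i),(i,0)\mid i\in I\},\qquad w_0(0,i)=\frac1{\sqrt3},\qquad w_0(i,0)=\sqrt3.
\end{align*}
Opposite edges again have inverse weights. At each of the four vertices, the weights of the outgoing edges of $E_0$ add up to $\sqrt3$.

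Let $a=a_1\cdots a_n$ be a word in the letters $0,1,2,3$. A \textit{path of type $a$} is a sequence $(i_0,\dots,i_n)$ with $i_0=i_n=0$ and $(i_{l-1},i_l)\in E_{a_l}$ for all $l$. Let $P(a)$ be the Hilbert space with these paths as an orthonormal basis. It may be zero, and $P(\emptyset)=\C$. The edges of $E_0$ pass between $\{0\}$ and $I$, while all other edges lie inside $I$. Hence every path of type $a$ satisfies
\begin{align}\label{eq:parity}
i_l=0\iff \text{the letter $0$ occurs an even number of times in } a_1\cdots a_l.
\end{align}

Let $b$ be obtained from $a$ by inserting $kk$ after the $l$-th letter, where $0\le l\le n$ and $k\in\{0,1,2,3\}$. The corresponding \textit{cup} $P(a)\to P(b)$ is the map
\begin{align*}
(\dots,i_l,\dots)\mapsto\sum_{j\,:\,(i_l,j)\in E_k}\sqrt{w_k(i_l,j)}\;(\dots,i_l,j,i_l,\dots).
\end{align*}
Its adjoint is called a \textit{cap}. It deletes the two letters, and is given by
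\begin{align*}
(\dots,i,j,i',\dots)\mapsto\delta_{i,i'}\sqrt{w_k(i,j)}\;(\dots,i,\dots).
\end{align*}

\begin{lem}\label{normal}
Every product of cups and caps is a scalar multiple of a product in which all the caps are applied before all the cups. The empty product is allowed.
\end{lem}

\begin{proof}
Suppose that a cup which inserts $kk$ after the $l$-th letter is immediately followed by a cap. There are three cases.

If the cap deletes both new letters, the product multiplies a path by $\sum_j w_k(i_l,j)$. This number is $\sqrt3$ if $k=0$. If $k\neq0$, it is $\sqrt2$ for $i_l\in I$ by \eqref{eq:weights}, and it is $0$ for $i_l=0$. By \eqref{eq:parity} it does not depend on the path. So the product is a scalar.

If the cap deletes one new letter and one old letter, then the old letter is also $k$. Suppose that it stands on the left, and let $(h,i)$ be the corresponding edge of a path. The cup replaces $(h,i)$ by $\sum_j\sqrt{w_k(i,j)}\,(h,i,j,i)$. The cap keeps only the term $j=h$, and returns $(h,i)$ with the coefficient $\sqrt{w_k(i,h)w_k(h,i)}=1$. So the product is the identity. The calculation on the right is symmetric.

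If the cap deletes two old letters, they were adjacent before the insertion, and the new letters are not between them. The formulas above show that we get the same map by applying the cap first and the cup afterwards.

The first two cases shorten the product. The third keeps its length and lowers the number of pairs in which a cup is applied before a cap. So the process terminates.
\end{proof}

Let $\mathcal P(a,b)$ be the linear span of all products of cups and caps which lead from the word $a$ to the word $b$. These spaces are closed under composition and adjoints. Call a word \textit{even} if it contains the letter $0$ an even number of times. Cups and caps preserve this property. For even words $a$ and $b$, \eqref{eq:parity} shows that concatenation of paths identifies $P(a)\otimes P(b)$ with $P(ab)$. Under this identification, the tensor product of a cup with an identity, on either side, is a cup. Hence the spaces $\mathcal P(a,b)$ for even words are also closed under tensor products.

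\subsection{Irreducibility}

\begin{lem}\label{bound}
We have $\Hom(v_k,v_k)=\C\,\id$ and $\Hom(x_k,x_k)\subset\C\,\id+\C J$, where $J$ is the $3\times3$ matrix with all entries equal to $1$.
\end{lem}

\begin{proof}
Assign the word $00$ to $x_k$ and $y_k$, and the word $0k0$ to $v_k$. We identify the underlying spaces with $P(00)$ and $P(0k0)$ by
\begin{align*}
e_i=(0,i,0),\qquad f_{ij}=(0,i,j,0).
\end{align*}
Each map in \textbf{R1}--\textbf{R4} is then a scalar multiple of a product of cups. Indeed, inserting $00$ at a vertex $i\in I$ replaces $i$ by $i,0,i$ and multiplies by $3^{1/4}$. Up to non-zero constant factors, successive cups thus act as follows:
\begin{align*}
(0)&\mapsto\sum_i(0,i,0)\mapsto\sum_i(0,i,0,i,0)=c,\\
c&\mapsto\sum_i(0,i,0,i,0,i,0)=m,\\
\sum_i(0,i,0)&\mapsto\sum_{(i,j)\in E_k}\sqrt{w_k(i,j)}\,(0,i,j,i,0)\\
&\mapsto\sum_{(i,j)\in E_k}\sqrt{w_k(i,j)}\,(0,i,j,0,j,i,0)=d_k,\\
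(0,i,j,0)&\mapsto(0,i,0,i,j,0)\mapsto(0,i,0,i,j,0,j,0)=r_k(f_{ij}).
\end{align*}
By Theorem \ref{TK} and the closure properties of $\mathcal P$, it follows that
\begin{align*}
\Hom(v_k,v_k)\subset\mathcal P(0k0,0k0),\qquad \Hom(x_k,x_k)\subset\mathcal P(00,00).
\end{align*}

We apply Lemma \ref{normal}. A product which leads from a word to itself contains as many cups as caps. No cap can be applied to $0k0$, so $\mathcal P(0k0,0k0)=\C\,\id$. The only cap which can be applied to $00$ leads to the empty word, and following it by the cup back to $00$ gives $J/\sqrt3$. So $\mathcal P(00,00)=\C\,\id+\C J$.
\end{proof}

\begin{prop}\label{irred}
The corepresentations $x_k$ and $v_k$ of $A$ are irreducible.
\end{prop}

\begin{proof}
By Lemma \ref{bound}, it is enough to show that every $T\in\Hom(x_k,x_k)$ has $T_{13}=0$. Let $\rho$ be a $3$-cycle and $\tau$ a transposition in the symmetric group $S_3$. Put
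\begin{align*}
g_1=g_2=\rho,\qquad g_3=\rho^{-1},\qquad
h_{ij}=\begin{cases}\tau&\text{if } g_i=g_j,\\ 1&\text{otherwise.}\end{cases}
\end{align*}
Consider the diagonal unitary matrices
\begin{align*}
x_k'=\mathrm{diag}(g_i),\qquad y_k'=\mathrm{diag}(g_i^{-1}),\qquad v_k'=\mathrm{diag}(h_{ij})_{(i,j)\in E_k}
\end{align*}
over the group algebra $\C[S_3]$. For them, \textbf{R1}--\textbf{R4} read
\begin{align*}
g_ig_i^{-1}=g_i^{-1}g_i=1,\qquad h_{ij}h_{ji}=1,\qquad g_i^3=1,\qquad g_ih_{ij}g_j=h_{ij}.
\end{align*}
The first three are clear. The last holds because $\rho^{\pm1}\tau\rho^{\pm1}=\tau$ when $g_i=g_j$, and $g_ig_j=1$ otherwise. So there is a $*$-homomorphism $A\to\C[S_3]$ which sends $x_k$ to $x_k'$. Applying it to $Tx_k=x_kT$, we obtain $T_{13}\,g_3=T_{13}\,g_1$. Since $g_1\neq g_3$, we have $T_{13}=0$.
\end{proof}

\section{Properties}\label{sec:prop}

\subsection{Inner automorphisms}

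A Hopf automorphism $\beta$ of a CQG algebra $B$ is \textit{inner} if there is a unital algebra homomorphism $\chi\colon B\to\C$ such that
\begin{align*}
\beta(u)=\chi(u)\,u\,\chi(u)^{-1}
\end{align*}
for every corepresentation $u$. For a compact group, conjugation by a group element is of this form, with $\chi$ the evaluation at that element.

\begin{prop}\label{outer}
The automorphism $\alpha_z$ of $A$ is inner if and only if $z=\pm1$.
\end{prop}

\begin{proof}
For $z=\pm1$ the matrices $D_k$ are scalar, so $\alpha_z=\id$. Conversely, suppose that $\chi$ implements $\alpha_z$. Then $D_k^{-1}\chi(x_k)$ commutes with $x_k$, and $\chi(v_k)$ commutes with $v_k$. By Proposition \ref{irred},
\begin{align*}
\chi(x_k)=\lambda_kD_k,\qquad \chi(v_k)=\nu_k\,\id
\end{align*}
for some non-zero scalars $\lambda_k,\nu_k$. Apply $\chi$ to \textbf{R4} and \textbf{R3}, and use \eqref{eq:phases}. This gives $\lambda_k^2\nu_k=\nu_k$ and $\lambda_1\lambda_2\lambda_3z^{-1}=1$. Hence $z^2=1$.
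\end{proof}

Since $\alpha_z(a)$ depends continuously on $z$, all the $\alpha_z$ lie in the identity component of the automorphism group, for the topology of pointwise convergence. Thus the analogue of Iwasawa's theorem fails for the compact matrix quantum group defined by $A$.

The next proposition is a case of the statement of \cite{CP}, and is not claimed as new. We prove it to show where the Kac condition is used. For the role of this condition in averaging arguments, compare \cite{Bi}.

\begin{prop}\label{kac}
Let $B$ be of Kac type, and let $(\beta_\theta)_{\theta\in\mathbb R}$ be a one-parameter group of Hopf $*$-automorphisms. Assume that each map $\theta\mapsto\beta_\theta(b)$ is continuous with values in a finite dimensional subspace. Then every $\beta_\theta$ is inner.
\end{prop}

\begin{proof}
As in Proposition \ref{alpha}, $\beta_\theta$ fixes the class of each $v\in\Irr(B)$. It therefore acts on $v$ through a continuous one-parameter subgroup of the projective unitary group. So there is a self-adjoint matrix $h_v$ with
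\begin{align*}
\beta_\theta(v)=e^{\mathrm{i}\theta h_v}\,v\,e^{-\mathrm{i}\theta h_v},\qquad \Tr(h_v)=0.
\end{align*}
Define $h_u$ for every unitary corepresentation $u$ by decomposing it into irreducible ones. The formula for $\beta_\theta$ then holds for $u$. Let $v,w\in\Irr(B)$. Differentiating $\beta_\theta(v\otimes w)=\beta_\theta(v)\otimes\beta_\theta(w)$ at $\theta=0$, we see that the self-adjoint matrix
\begin{align*}
s=h_{v\otimes w}-h_v\otimes\id-\id\otimes h_w
\end{align*}
lies in $\Hom(v\otimes w,v\otimes w)$.

We have $\Tr(s\,h_{v\otimes w})=0$, because $h$ is traceless on every irreducible summand. Since $B$ is of Kac type, both ordinary partial traces of the intertwiner $s$ are intertwiners, and hence scalars. So $\Tr(s(h_v\otimes\id))=\Tr(s(\id\otimes h_w))=0$. It follows that $\Tr(s^2)=0$ and $s=0$.

Define a linear functional $\chi_\theta$ on $B$ by $\chi_\theta(v)=e^{\mathrm{i}\theta h_v}$ for $v\in\Irr(B)$. It is unital, and the identity $s=0$ shows that it is multiplicative. It implements $\beta_\theta$.
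\end{proof}

In particular, $A$ and the $A_z$ are not of Kac type.

\subsection{A family of Kac type}

In view of Proposition \ref{kac}, one may try to save the conjecture by restricting it to Kac type. This also fails, if finite generation is asked for in place of finite presentation.

By a theorem of W. Burnside \cite{Bu}, there are a finite group $K$ and an automorphism $\varphi$ of $K$ which preserves every conjugacy class but is not inner. Let
\begin{align*}
B=\bigotimes_{j\in\Z}C(K)
\end{align*}
be the CQG algebra of locally constant functions on $K^{\Z}$. Let $\Gamma=\Z\wr\Z$ be the group generated by commuting elements $t_n$, $n\in\Z$, and an element $s$ with $st_ns^{-1}=t_{n+1}$.

For a subset $U\subset\Z$, let $s$ act on $B$ by moving the $j$-th factor to the $(j+1)$-st. Let $t_n$ act on the $j$-th factor by $f\mapsto f\circ\varphi$ if $j-n\in U$, and trivially otherwise. These Hopf $*$-automorphisms satisfy the relations of $\Gamma$. We denote the crossed product by $B_U$.

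\begin{prop}
The CQG algebras $B_U$ are finitely generated and of Kac type, and they all have the same $(R^+,\lst)$. Each of them is monoidally equivalent to $B_{U'}$ for only countably many $U'$. Hence they represent continuum many monoidal equivalence classes.
\end{prop}

\begin{proof}
The $*$-algebra $B_U$ is generated by the $0$-th factor $C(K)$, $s$ and $t_0$, and $S^2$ fixes these generators. Every irreducible corepresentation of $B$ is a tensor product of irreducible representations of finitely many copies of $K$. Since $\varphi$ preserves characters, each $t_n$ fixes its class. The action of $s$ does not depend on $U$. So $(R^+,\lst)$ does not depend on $U$, by Proposition \ref{crossed}.

Consider triples $(\mathcal D,g,h)$ of the following kind. The objects $g$ and $h$ of $\Corep(B_U)$ are invertible, and $\mathcal D$ is a full monoidal subcategory which is closed under direct sums and subobjects and has finitely many simple objects up to isomorphism. Let $N(\mathcal D,g,h)$ be the set of all $n\in\Z$ for which the object $g^{-n}\otimes h\otimes g^{n}$ admits crossings $\sigma_W$, $W\in\mathcal D$, which are natural in $W$ and satisfy \eqref{eq:crossing}. There are countably many triples up to isomorphism. So the sets $N(\mathcal D,g,h)$ form a countable family $\mathcal N(B_U)$ of subsets of $\Z$, and this family is invariant under monoidal equivalence.

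Take for $\mathcal D$ the corepresentations of the $0$-th factor, that is, the representations of $K$, and take $g=s$, $h=t_0$. Then $g^{-n}\otimes h\otimes g^n=t_{-n}$. If $n\notin U$, this element commutes with the $0$-th factor, and the identity maps are crossings as required.

Let $n\in U$, and suppose that such crossings exist. They are linear automorphisms $\sigma_\pi$ of the spaces of the representations $\pi$ of $K$, which are natural, are compatible with tensor products, and satisfy
\begin{align*}
\sigma_\pi\,\pi(\varphi(b))=\pi(b)\,\sigma_\pi\qquad(b\in K).
\end{align*}
By Tannaka duality for $K$, there is $a\in K$ with $\sigma_\pi=\pi(a)$ for all $\pi$. Then $\varphi(b)=a^{-1}ba$ for all $b$, contrary to the choice of $\varphi$.

We have shown that $\Z\setminus U\in\mathcal N(B_U)$. If $B_{U'}$ is monoidally equivalent to $B_U$, then $\Z\setminus U'$ belongs to the countable family $\mathcal N(B_U)$, which proves the claim.
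\end{proof}

\end{document}
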